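\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\K}{{\mathsf K}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\R}{{\mathsf R}}
\newcommand{\G}{{\mathsf G}}
\newcommand{\Kc}{{\mathsf K}_{\rm c}}
\newcommand{\Nr}{{\mathsf N}_{\rm r}}
\newcommand{\Lsf}{{\mathsf L}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Zc}{{\mathcal Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Distributed Linearly Separable Computation\\ Beyond the Cyclic Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
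\maketitle

\begin{abstract}
In distributed linearly separable computation, a master must recover $\Kc$ random linear combinations of $\K$ messages from any $\Nr$ out of $\N$ workers. At the minimum computation cost, each dataset is stored by $t=\N-\Nr+1$ workers. For this case Wan, Sun, Ji and Caire found the optimal communication cost under the cyclic assignment. Over all assignments, their upper and lower bounds can differ by a factor of order $\Nr$.

We improve both bounds. For $\K\ge\binom{\N}{t}$ and every $\Kc$, we determine the optimal cost within a factor of $4t^2$. For a fixed number of stragglers it is $\Theta(\min\{\N\Kc,\ \Kc^{1-1/t}\K^{1/t}\})$, so the cyclic assignment can lose a factor of order $\N^{1-1/t}$. When $\Nr$ is fixed, $\N,\Kc\to\infty$ and $\K/\Kc=\N^{\gamma}$ for a non-integer $\gamma<\Nr-1$, the optimal cost is asymptotically equal to $\Nr\Kc/(\Nr-\lfloor\gamma\rfloor)$. A similar law holds for $1\ll\Nr\ll\N$. We also enlarge the range where the cost is known exactly, and extend the first law to larger computation costs. The new schemes combine coded caching with gradient coding, and have zero error for every demand matrix over every finite field.
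\end{abstract}

\begin{IEEEkeywords}
Distributed computation; linearly separable function; stragglers; coded caching
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}
A master that spreads a computation over many workers has to wait for the slow ones and has to download the results. Both costs can be reduced by storing each dataset at several workers and coding their answers~\cite{tandon,yeabbe,cdc}.

Wan, Sun, Ji and Caire~\cite{wsjc} proposed a basic model for such systems. Each of $\K$ datasets yields one message, and the master wants $\Kc$ linear combinations of the messages. Each of $\N$ workers stores at most $\M$ datasets, and the answers of any $\Nr$ workers must suffice. To survive $s=\N-\Nr$ stragglers, each dataset needs $t=s+1$ copies, so the minimum computation cost is $\M=\K t/\N$. At this point, the optimal communication cost $\R^\star$ satisfies~\cite[Theorems 1, 2 and 4]{wsjc}
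\begin{align}
\max\big\{\Kc,\ \Nr\min\{\Kc,g\}\big\}\ \le\ \R^\star\ \le\ \R^\star_{\rm cyc}=\max\big\{\Kc,\ \Nr\min\{\Kc,\K/\N\}\big\},
\label{eq:known}
\end{align}
where $g=\lceil \K/\binom{\N}{t}\rceil$ and $\R^\star_{\rm cyc}$ is the optimal cost under the cyclic assignment. The range $g<\Kc<\frac{\K}{\N}\Nr$ was left open, apart from one example with four workers in which the cyclic assignment is suboptimal.

The gap in~\eqref{eq:known} can be large. Take one straggler, $\Kc=\K/\N$, and $\K$ a multiple of $\binom{\N}{2}$. Then~\eqref{eq:known} says only that $2\Kc\le\R^\star\le(\N-1)\Kc$. We will see that $\R^\star=\Theta(\sqrt{\N}\,\Kc)$, so neither bound has the right order.

To our knowledge, later work has not narrowed this gap. It is reviewed in Section~\ref{sub:connection} and falls mainly into two groups:
\begin{itemize}
\item results for larger computation costs under the cyclic assignment~\cite{tradeoff,huang,mathew};
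\item results for other assignments without stragglers~\cite{namboodiri,zhang}.
\end{itemize}

\subsection*{Contributions}
We study $\R^\star$ with no restriction on the assignment or on the encoding functions.
\begin{itemize}
\item We prove two converse bounds (Theorem~\ref{thm:converse}). They consider the datasets confined to a large set of workers, whereas the bound in~\eqref{eq:known} considers sets of $t$ workers.
\item We construct two schemes (Theorem~\ref{thm:achievable}). In both, the master downloads the multicast messages of a coded caching system that exists only on paper. What then remains of the task is cheap to deliver by gradient coding.
\item From these bounds we obtain the optimality results in Table~\ref{tab:results}.
\item We extend the order-optimal result to any fixed number of copies per dataset, which includes systems without stragglers. We also show that scalar linear schemes cannot attain it.
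\end{itemize}

\begin{table}[ht]
\centering
\caption{New optimality results at the minimum computation cost. The quantity $\G_j$ is defined in~\eqref{eq:defs}.}
\label{tab:results}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
System parameters & Optimal communication cost & Theorem\\ \hline
$\Kc\ge\frac{\K}{\N}(\Nr-1)$ & $\max\{\Kc,\frac{\K}{\N}\Nr\}$ & \ref{thm:exact}\\ \hline
$\K\ge\binom{\N}{t}$, any $\Kc$ & $\min\{\Nr\Kc,\,2t^2\Kc^{1-1/t}\K^{1/t}\}$, within a factor of $4t^2$ & \ref{thm:stragglers}\\ \hline
$\Nr$ fixed, $\N\to\infty$, $1+\K/\N^{j+1}\ll\Kc\le\G_j$ & $(1+o(1))\frac{\Nr}{\Nr-j}\Kc$ & \ref{thm:responders}\\ \hline
$1\ll\Nr\ll\N$, $\K/\Kc=(\N/\Nr)^{\gamma\Nr}$, $\gamma<1$, $\Kc^{1/\Nr}\to\infty$ & $(1+o(1))\frac{\Kc}{1-\gamma}$ & \ref{thm:responders}\\ \hline
\end{tabular}
\end{table}

\subsection*{Paper Organization}
Section~\ref{sec:model} recalls the model and earlier work. The results are stated in Section~\ref{sec:main} and the schemes are built in Section~\ref{sec:schemes}. Section~\ref{sec:extensions} treats larger computation costs and scalar schemes, and Section~\ref{sec:conclusion} lists what remains open. The appendices contain the remaining proofs.

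\subsection*{Notation Convention}
We write $[a:b]=\{a,\ldots,b\}$ and $[n]=[1:n]$. Sets are calligraphic and matrices are bold. The $k$-th column of $\mathbf F$ is $\mathbf f_k$. Entropies are in base $q$, the field size. We write $x\ll y$ for $x=o(y)$.

\section{System Model}
\label{sec:model}

\subsection{Problem formulation}
We use the $(\K,\N,\Nr,\Kc,\M)$ model of~\cite{wsjc}, in which $\N$ divides $\K$ and $\Kc\le\K$. Dataset $k\in[\K]$ yields a message $W_k$. The messages are independent and uniform over $\mathbb F_q^{\Lsf}$, and $\Lsf$ may be taken as large as needed. The master wants
\[
\mathbf F\mathbf W=\sum_{k\in[\K]}\mathbf f_kW_k ,
\]
where the demand matrix $\mathbf F$ is uniform over $\mathbb F_q^{\Kc\times\K}$, independent of the messages, and known to everyone.

\paragraph*{Data assignment phase}
Worker $n$ stores the datasets in a set $\Zc_n\subseteq[\K]$ with $|\Zc_n|\le\M$. These sets may depend on $\mathbf F$. We let $\Sc_k=\{n:k\in\Zc_n\}$ be the set of workers that store dataset $k$, and $\Ec_k=[\N]\setminus\Sc_k$ the set of those that do not.

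\paragraph*{Computing phase}
Worker $n$ sends $X_n\in\mathbb F_q^{T_n}$, an arbitrary function of $\mathbf F$ and $(W_k)_{k\in\Zc_n}$.

\paragraph*{Decoding phase}
For every set $\Ac$ of $\Nr$ responding workers, the master estimates $\mathbf F\mathbf W$ from $\mathbf F$ and $(X_n)_{n\in\Ac}$. The communication cost is $\max_{\Ac}\sum_{n\in\Ac}T_n/\Lsf$. A number $\R$ is achievable if there are schemes of cost at most $\R$ whose error probability, for every $\Ac$, tends to zero as $q\to\infty$. The infimum of these numbers is $\R^\star$.

Except in Section~\ref{sub:larger}, we take
\[
s=\N-\Nr,\qquad t=s+1,\qquad \M=\K t/\N .
\]
We also assume there that $s\ge1$ and $\Nr\ge3$, since otherwise the two sides of~\eqref{eq:known} agree. The results are stated in terms of
\begin{align}
g=\left\lceil \K\Big/\binom{\N}{t}\right\rceil,\qquad
\Phi=\Kc^{1-1/t}\K^{1/t},\qquad
\G_j=\K\binom{\Nr-1}{j}\Big/\binom{\N}{j}.
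\label{eq:defs}
\end{align}
Here $\G_j$ is the average number of datasets that are missing from all the workers in a set of size $j$.

\subsection{Connection to existing results}
\label{sub:connection}
\paragraph*{{\bf Cyclic assignment}}
Larger computation costs were studied in~\cite{tradeoff,huang}, which give a converse under the cyclic assignment and schemes within a factor of $2$ of it. Mathew and Krishnan~\cite{mathew} use cyclic assignments with $\M=\frac{\K}{\N}(s+\Kc)$ to serve every demand matrix with one linear combination per worker.

\paragraph*{{\bf Other assignments}}
The example in~\cite[Section V-B]{wsjc} spreads the datasets evenly over all sets of $t$ workers. Our first scheme uses that assignment with a different code. Without stragglers, Namboodiri \emph{et al.}~\cite{namboodiri} find the optimal cost within a factor of $3$ among linear schemes that do not split messages, when the number of workers is free. Zhang \emph{et al.}~\cite{zhang} give a scheme and a cut-set bound for a prescribed assignment, also without stragglers.

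\paragraph*{{\bf Gains from long messages}}
Coding over long blocks is known to help in linear computation problems where the users hold generic subspaces of the data~\cite{yaojafar,sun}, and in secret sharing~\cite{applebaum}. Those results do not cover the present model, but the gain found here is similar in spirit.

\paragraph*{{\bf Tools taken from earlier work}}
Lemma~\ref{lem:sum} is the polynomial gradient code of~\cite{yeabbe,jahani}. The sums in~\eqref{eq:Y1} are the multicast messages of coded caching~\cite{man}, in the generalized form found in~\cite{shangguan,mkr}. The sums in~\eqref{eq:Y2} are a variant of the construction from $m$-ary sequences in~\cite{shangguan}. Multicast messages entered distributed computing through the exchange of data among workers~\cite{cdc}. Our model has no such exchange, and the master has no side information. The new step is to let the master use the multicast messages anyway, with the workers supplying only a low-dimensional function of the side information.

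Lemma~\ref{lem:cut} is a standard cut-set bound, as in~\cite{wsjc,zhang}. Passing to a small set of workers that confines many datasets is the cell-sampling idea from data structures~\cite{siegel}, which produces the same exponent $1/t$. Lemma~\ref{lem:peel} adapts it to stragglers and to answers of unequal lengths.

\section{Main Results}
\label{sec:main}
We begin with the converse bounds, which are proved in Appendix~\ref{app:converse}.

\begin{thm}[Converse]
\label{thm:converse}
At the minimum computation cost,
\begin{itemize}
\item for every $j\in[0:\min\{s,\Nr-1\}]$,
\begin{align}
\R^\star\ge\frac{\Nr}{\Nr-j}\min\{\Kc,\lceil\G_j\rceil\};\label{eq:conv1}
\end{align}
\item for every real $\lambda$ with $0<\lambda<1$,
\begin{align}
\R^\star\ge\min\left\{\frac{\lambda^2}{t}\Nr\Kc,\ (1-\lambda)\Phi\right\}.\label{eq:conv2}
\end{align}
\end{itemize}
\end{thm}

The next theorem is proved in Section~\ref{sec:schemes}. Its first scheme is meant for few stragglers, and its second for few responding workers.

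\begin{thm}[Achievability]
\label{thm:achievable}
At the minimum computation cost, the following costs are achieved with zero error, for every $\mathbf F$ over every finite field, by assignments that do not depend on $\mathbf F$:
\begin{itemize}
\item for every $a\in[\N-t]$,
\begin{align}
\R_1=\frac{\Nr}{\binom{\Nr}{a}}\left[\Kc\binom{\N-1}{a-1}+g\binom{\N-1}{a+t-1}\right];\label{eq:ach1}
\end{align}
\item for every $j\in[0:\Nr-2]$ and $0<\epsilon<1$, with $m=\left\lceil\frac{\Nr}{\epsilon^2(\Nr-j)}\right\rceil$,
\begin{align}
\R_2=\frac{\Nr}{(1-\epsilon)^2}\left[\frac{\Kc}{\Nr-j}+(4m)^{\Nr-1}(\G_{j+1}+1)\right].\label{eq:ach2}
\end{align}
\end{itemize}
\end{thm}

We have $\G_0=\K$ and $\G_1=\frac{\K}{\N}(\Nr-1)$. Comparing~\eqref{eq:conv1} for $j=0,1$ with the upper bound in~\eqref{eq:known} gives the following exact result, which was known for $\Kc\ge\frac{\K}{\N}\Nr$.

\begin{thm}[Exact optimality]
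\label{thm:exact}
If $\Kc\ge\frac{\K}{\N}(\Nr-1)$, then $\R^\star=\R^\star_{\rm cyc}=\max\{\Kc,\frac{\K}{\N}\Nr\}$.
\end{thm}

The next two theorems are the main results. They are derived from Theorems~\ref{thm:converse} and~\ref{thm:achievable} in Appendix~\ref{app:optimality}.

\begin{thm}[Order optimality for few stragglers]
\label{thm:stragglers}
If $\K\ge\binom{\N}{t}$, then for every $\Kc\in[\K]$,
\begin{align}
\min\left\{\frac{\Nr\Kc}{4t},\ \frac{\Phi}{2}\right\}\le\R^\star\le\min\left\{\Nr\Kc,\ 2t^2\Phi\right\}.\label{eq:order}
\end{align}
The two sides differ by a factor of at most $4t^2$. If in addition $\K/\Kc\le(\Nr/(2t^2))^t$, then $\Phi/2\le\R^\star\le3t\Phi$.
\end{thm}

For fixed $s$ and $\Kc=\K/\N$, this gives $\R^\star=\Theta(\N^{1/t}\Kc)$. At the same point, the two sides of~\eqref{eq:known} are $\Theta(\Kc)$ and $\Theta(\N\Kc)$.

\begin{rem}
\label{rem:one}
Let $s=1$ and let $\binom{\N}{2}$ divide $\K$. Appendix~\ref{app:optimality} also shows that, as $\N\to\infty$ with $\K/\Kc\ll\N^2$,
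\[
(1-o(1))\sqrt{\K\Kc}\le\R^\star\le(2\sqrt2+o(1))\sqrt{\K\Kc}.
\]
For a numerical instance, take $(\K,\N,\Nr,\Kc)=(5050,101,100,50)$. Then~\eqref{eq:known} gives $100\le\R^\star\le5000$, while $\lambda=0.36$ in~\eqref{eq:conv2} and $a=12$ in~\eqref{eq:ach1} give $321\le\R^\star\le1352$.
\end{rem}

\begin{thm}[Asymptotic optimality for few responding workers]
\label{thm:responders}
Consider a sequence of systems with $\N\to\infty$.
\begin{itemize}
\item Let $\Nr$ and $j\in[\Nr-2]$ be fixed. If $1+\K/\N^{j+1}\ll\Kc\le\G_j$, then
\begin{align}
\R^\star=(1+o(1))\frac{\Nr}{\Nr-j}\Kc.\label{eq:stair}
\end{align}
\item Let $1\ll\Nr\ll\N$ and $\Kc^{1/\Nr}\to\infty$. If $\K/\Kc=(\N/\Nr)^{(\gamma+o(1))\Nr}$ for a constant $0\le\gamma<1$, then
\begin{align}
\R^\star=(1+o(1))\frac{\Kc}{1-\gamma}.\label{eq:smooth}
\end{align}
\end{itemize}
\end{thm}

For fixed $\Nr$ we have $\G_j=\Theta(\K/\N^j)$. Hence~\eqref{eq:stair} applies whenever $\Kc\to\infty$ and $\K/\Kc=\N^{\gamma+o(1)}$ with $j<\gamma<j+1$. The cases $\gamma<1$ and $\gamma>\Nr-1$ follow from~\eqref{eq:known}, so the limit of $\R^\star/\Kc$ is now known for every non-integer $\gamma$. By contrast, the cyclic assignment costs $\Nr\Kc$ for all $\gamma>1$.

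\begin{rem}
The threshold in Theorem~\ref{thm:exact} is asymptotically sharp. Fix $\Nr$ and $0<\kappa<\Nr-1$, and let $\Kc=\kappa\K/\N$ with $\N\to\infty$ and $\K/\N\to\infty$. By~\eqref{eq:stair} with $j=1$, the ratio $\R^\star_{\rm cyc}/\R^\star$ tends to $(\Nr-1)/\max\{1,\kappa\}>1$.
\end{rem}

\section{Achievable Distributed Computing Schemes}
\label{sec:schemes}
We first describe what the two schemes have in common. Each scheme is then introduced by an example and given in general.

\subsection{Common ingredients}
\label{sub:common}
By grouping symbols, we regard each message as a vector over an extension field of $\mathbb F_q$. This identification is $\mathbb F_q$-linear, so it does not change the task. We may therefore assume that the field is as large as we wish. We choose $\Lsf$ so that all the divisions below are exact.

\begin{lem}[Delivery of one sum~\cite{yeabbe,jahani}]
\label{lem:sum}
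Let $\Bc$ be a set of workers, and let $u\ge0$ and $\beta\ge1$ be integers. Let $Z_1,Z_2,\ldots$ be finitely many vectors of length $z$, each computable by all but at most $u$ workers of $\Bc$. Then each worker of $\Bc$ can send $z/\beta$ symbols so that any $u+\beta$ of these answers determine $\sum_iZ_i$.
\end{lem}
\begin{IEEEproof}
Give the workers distinct field elements $\alpha_n$. Cut $Z_i$ into equal parts $Z_{i,0},\ldots,Z_{i,\beta-1}$. Let $Q_i(x)$ be a monic polynomial of degree $u$ that vanishes at $\alpha_n$ for every $n\in\Bc$ that cannot compute $Z_i$. Let $H_i(x)$ be $\sum_lZ_{i,l}x^{u+l}$ minus its remainder modulo $Q_i$. Worker $n$ sends $\sum_iH_i(\alpha_n)$, which it can compute because $Q_i$ divides $H_i$. The polynomial $\sum_iH_i$ has degree less than $u+\beta$, and its coefficients of $x^u,\ldots,x^{u+\beta-1}$ are the parts of $\sum_iZ_i$.
\end{IEEEproof}

Taking $\Bc=[\N]$, $u=\Nr-1$ and $\beta=1$ gives the familiar bound $\R^\star\le\Nr\Kc$.

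Each scheme specifies an index set $\Omega$ and an integer $P\le|\Omega|$. Every message is cut into $P$ parts and encoded with the same linear $(|\Omega|,P)$ Maximum Distance Separable (MDS) code. This gives \emph{packets} $W_k(\omega)$, $\omega\in\Omega$, of $\Lsf/P$ symbols each. By linearity, the master can decode as soon as it knows
\[
F(\omega):=\sum_{k\in[\K]}\mathbf f_kW_k(\omega)
\]
for $P$ different indices $\omega$.

The master first obtains certain sums of packets, called \emph{multicast sums}, which do not depend on $\mathbf F$. It then needs only a \emph{residual} $V(\omega)$, which is $F(\omega)$ minus a known combination of multicast sums. A residual contains many undesired packets, but it is still only $\Kc$ packets long. The multicast sums are chosen so that the residual involves only datasets that are conveniently placed.

\subsection{The scheme for few stragglers}
\label{sub:first}

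\begin{example}[$\N=7$, $\Nr=6$, $\K=21$, $\Kc=3$, $\M=6$]
Give one dataset to each pair of workers, and write $W_{12},W_{13},\ldots$ for the messages. Index the packets by pairs of workers as well, using a $(21,15)$ MDS code. There is one multicast sum for each set of four workers, such as
\[
Y_{1234}=W_{34}(12)+W_{24}(13)+W_{23}(14)+W_{14}(23)+W_{13}(24)+W_{12}(34).
\]
Each term is known to two of the four workers. By Lemma~\ref{lem:sum}, they can send one packet each so that any three of them deliver $Y_{1234}$.

Every term of $Y_{1234}$ other than $W_{34}(12)$ is known to worker $1$ or to worker $2$. The same holds for the other sums $Y_{12uv}$. Hence every term that survives in
\[
V(12)=F(12)-\sum_{3\le u<v\le7}\mathbf f_{uv}Y_{12uv}
\]
is known to one of these two workers. Each of them sends its share of $V(12)$, which is $3$ packets long.

Whichever worker straggles, the master obtains all the multicast sums and $\binom62=15$ residuals, so it can decode. Each worker sends $\binom63+6\cdot3=38$ packets. The cost is $6\cdot38/15=15.2$, whereas $\R^\star_{\rm cyc}=18$.
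\hfill$\square$
\end{example}

We now prove~\eqref{eq:ach1}. The following lemma is proved in Appendix~\ref{app:assignments}.

\begin{lem}
\label{lem:assign1}
There is an assignment in which every $\Sc_k$ has size $t$, every worker stores $\K t/\N$ datasets, and each set of $t$ workers equals $\Sc_k$ for at most $g$ datasets $k$.
\end{lem}

\paragraph*{Data assignment phase}
Use this assignment. Give each dataset a color $c(k)\in[g]$ so that distinct datasets of the same color have distinct sets $\Sc_k$.

\paragraph*{Computing phase}
Let $\Omega$ consist of all subsets of $[\N]$ of size $a$, and let $P=\binom{\Nr}{a}$. For each color $c$ and each $\Uc\subseteq[\N]$ of size $a+t$, define
\begin{align}
Y_{c,\Uc}=\sum_{k:\ c(k)=c,\ \Sc_k\subseteq\Uc}W_k(\Uc\setminus\Sc_k).\label{eq:Y1}
\end{align}
Each term is known to all but $a$ workers of $\Uc$. The workers of $\Uc$ apply Lemma~\ref{lem:sum} with $u=a$ and $\beta=1$, and send one packet each.

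For $\Bc\in\Omega$, define
\begin{align}
V(\Bc)=F(\Bc)-\sum_{k:\ \Sc_k\cap\Bc=\emptyset}\mathbf f_k\,Y_{c(k),\,\Bc\cup\Sc_k}.\label{eq:V1}
\end{align}
We claim that $V(\Bc)$ involves only datasets stored by some worker of $\Bc$. Let $\Sc_k\cap\Bc=\emptyset$. The term of dataset $k$ in $Y_{c(k),\Bc\cup\Sc_k}$ is $W_k(\Bc)$, and it cancels the term of $k$ in $F(\Bc)$. Any other dataset $k'$ in this multicast sum has $\Sc_{k'}\subseteq\Bc\cup\Sc_k$ and $\Sc_{k'}\ne\Sc_k$. Since $|\Sc_{k'}|=|\Sc_k|$, the set $\Sc_{k'}$ meets $\Bc$. This proves the claim.

Allot each surviving term of $V(\Bc)$ to the first worker of $\Bc$ that can compute it. Each worker of $\Bc$ sends the sum of its terms, which is $\Kc$ packets long.

\paragraph*{Decoding phase}
Each set $\Uc$ contains at least $a+t-s\ge a+1$ responding workers, so the master obtains every $Y_{c,\Uc}$. For each of the $P$ sets $\Bc\in\Omega$ with $\Bc\subseteq\Ac$, it adds the shares to get $V(\Bc)$ and finds $F(\Bc)$ from~\eqref{eq:V1}. It then decodes the MDS code.

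\paragraph*{Performance}
A worker lies in $\binom{\N-1}{a-1}$ sets $\Bc$ and in $\binom{\N-1}{a+t-1}$ sets $\Uc$. It sends $\Kc$ packets for each of the former and $g$ packets for each of the latter. This gives~\eqref{eq:ach1}.

\subsection{The scheme for few responding workers}
\label{sub:second}
If every dataset were missing from only $j$ workers, Lemma~\ref{lem:sum} would give the cost $\Nr\Kc/(\Nr-j)$. We reach nearly this situation by declaring a small fraction of the workers idle at each index.

\begin{example}[$\Nr=3$, $\N\ge5$ odd, $\K=\binom{\N}{2}$, $\Kc\le\N-1$]
Let each pair of workers $u<v$ miss one dataset, whose message is $W_{uv}$. Index the packets by vectors $\omega\in[0:m-1]^{\N}$, and call worker $n$ idle at $\omega$ if $\omega_n=0$.

There is one multicast sum for each index $\eta$ and each $(l_1,l_2)\in[0:m-1]^2$. It has one term for each pair $u<v$ of workers idle at $\eta$. This term is the packet of $W_{uv}$ whose index is $\eta$ with the entries $u,v$ changed to $l_1,l_2$.

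The packet $W_{uv}(\omega)$ lies in exactly one such sum. Any other term of that sum belongs to a different pair, which contains a worker idle at $\omega$. So after the desired packets in $F(\omega)$ are cancelled, every term is missing from at most one non-idle worker. The non-idle workers deliver the residual with $\Kc/2$ packets each.

The master recovers the residual when all three responding workers are non-idle, which holds for a fraction $(1-1/m)^3$ of the indices. The cost is therefore at most $3(1-1/m)^{-3}(\Kc/2+m^2)$. For $m=\lceil\Kc^{1/3}\rceil+1$ this is $\frac32\Kc+O(\Kc^{2/3})$, while~\eqref{eq:conv1} gives $\R^\star\ge\frac32\Kc$.
\hfill$\square$
\end{example}

We now prove~\eqref{eq:ach2}. The following lemma is also proved in Appendix~\ref{app:assignments}.

\begin{lem}
\label{lem:assign2}
Let $j\in[0:\Nr-2]$. There are an assignment and a coloring $c(\cdot)$ of the datasets with $\chi\le4^{\Nr-1}(\G_{j+1}+1)$ colors such that every $\Ec_k$ has size $\Nr-1$, every worker stores $\M$ datasets, and distinct datasets $k,k'$ of the same color satisfy $|\Ec_k\cap\Ec_{k'}|\le j$.
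\end{lem}

\paragraph*{Data assignment phase}
Use this assignment and coloring.

\paragraph*{Computing phase}
Put $\sigma=\lfloor\epsilon(\Nr-j)\rfloor$ and $\beta=\Nr-j-\sigma$. Then $\beta$ is a positive integer and $\beta\ge(1-\epsilon)(\Nr-j)$.

Let $\Omega=[0:m-1]^{\N}$, and let $\Ic(\omega)=\{n:\omega_n=0\}$ be the set of idle workers. Let $P$ be the number of $\omega\in\Omega$ with $|\Ac\cap\Ic(\omega)|\le\sigma$. This number is the same for every $\Ac$ of size $\Nr$. For uniform $\omega$, the mean of $|\Ac\cap\Ic(\omega)|$ is $\Nr/m\le\epsilon^2(\Nr-j)$. Markov's inequality therefore gives
\begin{align}
P\ge(1-\epsilon)m^{\N}.\label{eq:P}
\end{align}

We list the workers of each $\Ec_k$ in increasing order. Let $\omega|_{k}\in[0:m-1]^{\Nr-1}$ be the restriction of $\omega$ to $\Ec_k$. For $\mathbf l\in[0:m-1]^{\Nr-1}$, let $\omega[k,\mathbf l]$ be $\omega$ with this restriction replaced by $\mathbf l$. For each color $c$, each $\mathbf l$ and each $\eta\in\Omega$, define
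\begin{align}
Y_{c,\mathbf l,\eta}=\sum_{k:\ c(k)=c,\ \Ec_k\subseteq\Ic(\eta)}W_k(\eta[k,\mathbf l]).\label{eq:Y2}
\end{align}
For each such sum, all $\N$ workers apply Lemma~\ref{lem:sum} with $u=\Nr-1$ and with $1$ in place of $\beta$. They send one packet each.

For $\omega\in\Omega$, define
\begin{align}
V(\omega)=F(\omega)-\sum_{k\in[\K]}\mathbf f_k\,Y_{c(k),\ \omega|_k,\ \omega[k,\mathbf 0]}.\label{eq:V2}
\end{align}
Fix $k$ and put $\eta=\omega[k,\mathbf 0]$, so that $\Ic(\eta)=\Ic(\omega)\cup\Ec_k$ and $\eta[k,\omega|_k]=\omega$. The $k$-th multicast sum in~\eqref{eq:V2} thus contains $W_k(\omega)$, which cancels the term of $k$ in $F(\omega)$. Any other dataset $k'$ in that sum has the color of $k$ and satisfies $\Ec_{k'}\subseteq\Ic(\omega)\cup\Ec_k$. Hence
\[
|\Ec_{k'}\setminus\Ic(\omega)|\le|\Ec_{k'}\cap\Ec_k|\le j .
\]
So each surviving term of $V(\omega)$ is known to all but at most $j$ workers of $[\N]\setminus\Ic(\omega)$. These non-idle workers apply Lemma~\ref{lem:sum} with $u=j$ and the above $\beta$, and send $\Kc/\beta$ packets each.

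\paragraph*{Decoding phase}
The master obtains every multicast sum. If $|\Ac\cap\Ic(\omega)|\le\sigma$, then at least $\Nr-\sigma=j+\beta$ non-idle workers respond. In that case the master obtains $V(\omega)$, and then $F(\omega)$ from~\eqref{eq:V2}. There are $P$ such indices, so it can decode.

\paragraph*{Performance}
Each worker sends at most $m^{\N}(\Kc/\beta+\chi m^{\Nr-1})$ packets of $\Lsf/P$ symbols. By~\eqref{eq:P} and the bounds on $\beta$ and $\chi$, the cost is at most $\R_2$. This completes the proof of Theorem~\ref{thm:achievable}.

\section{Extensions}
\label{sec:extensions}

\subsection{Larger computation costs}
\label{sub:larger}
The exponent in Theorem~\ref{thm:stragglers} is set by the number of copies of each dataset. In this subsection that number $t$ may exceed $s+1$, and $s=0$ is allowed. We keep the definitions of $g$ and $\Phi$ in~\eqref{eq:defs}.

\begin{thm}
\label{thm:larger}
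Let $\M=\K t/\N$ for an integer $t$ with $\max\{2,s+1\}\le t\le\N$, and let $\K\ge\binom{\N}{t}$. Then
\[
\min\left\{\frac{\Nr\Kc}{4t^3},\ \frac{\Phi}{4}\right\}\le\R^\star\le\min\left\{\Nr\Kc,\ 2t^2\Phi\right\}.
\]
\end{thm}

The proof is in Appendix~\ref{app:larger}. At $\Kc=\K/\N$, the cyclic assignment costs at least $\Nr\Kc/(t-s)$~\cite{tradeoff}. So for every fixed $t\ge2$ it loses a factor of order $\N^{1-1/t}$, even when there are no stragglers.

\subsection{The need for message splitting}
\label{sub:scalar}
Call a scheme \emph{scalar linear} if $\Lsf=1$ and its encoders are linear in the messages for each $\mathbf F$. A counting argument of the kind used in~\cite{namboodiri} shows that such schemes gain little over the cyclic assignment.

Suppose that scalar linear schemes achieve $\R$, and fix $\Ac$. The master receives $\mathbf E\mathbf W$, where $\mathbf E$ has at most $\R$ rows, each with at most $\M$ nonzero entries. If a row of $\mathbf F$ lies outside the row space of $\mathbf E$, then the corresponding demanded symbol is uniform and independent of $\mathbf E\mathbf W$. Hence a fraction $1-o(1)$ of the $q^{\K\Kc}$ demand matrices factor as $\mathbf D\mathbf E$. There are at most $\binom{\K}{\M}^{\R}q^{\R(\Kc+\M)}$ such products. Letting $q\to\infty$ gives
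\[
\R\ge\frac{\K\Kc}{\Kc+\M}\ge\frac{\min\{\K,\N\Kc\}}{2t}\ge\frac{\R^\star_{\rm cyc}}{2t}.
\]
For fixed $t$, the unbounded gain in Theorem~\ref{thm:stragglers} is therefore out of reach of scalar linear schemes, under any assignment.

\section{Conclusions}
\label{sec:conclusion}
We determined the optimal communication cost over all assignments up to a constant factor when the number of stragglers is bounded and $\K\ge\binom{\N}{t}$. When few workers respond, we determined it up to a factor $1+o(1)$ in the regimes of Theorem~\ref{thm:responders}. In both settings the cyclic assignment can be far from optimal.

These results do not give $\R^\star$ for all parameters. The gap in Theorem~\ref{thm:stragglers} grows with $t$. For fixed $t$ and $\N\ll\K\ll\N^t$, our two bounds can have different orders. Theorem~\ref{thm:responders} leaves out the transitions in which $\Kc$ exceeds $\G_j$ by a bounded factor, for $j\ge2$. Finally, our schemes cut each message into very many parts, and we do not know how many are needed.

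\appendices

\section{Proof of Theorem~\ref{thm:converse}}
\label{app:converse}
The two lemmas below hold for every integer $t\ge s+1$, so that they can be used again in Appendix~\ref{app:larger}.

\subsection{Two lemmas}

\begin{lem}
\label{lem:cut}
If $\R$ is achievable, then there are an assignment with $|\Zc_n|\le\M$ and \emph{loads} $\tau_1,\ldots,\tau_{\N}\ge0$ such that, for every $\Ac$ of size $\Nr$ and every $\Jc\subseteq[\N]$,
\begin{align}
\sum_{n\in\Ac}\tau_n\le\R,\qquad
\sum_{n\in\Ac\cap\Jc}\tau_n\ge\min\big\{\Kc,\ |\{k:\Sc_k\subseteq\Jc\}|\big\}.\label{eq:cut}
\end{align}
\end{lem}
\begin{IEEEproof}
As $q\to\infty$, with probability tending to one, every $\Kc$ columns of $\mathbf F$ are linearly independent. The error probability, summed over $\Ac$, tends to zero. By Markov's inequality, for each large $q$ we can fix an $\mathbf F$ with this independence property whose conditional error probability is at most $\delta_q$ for every $\Ac$, where $\delta_q\to0$. Along a subsequence the assignment is constant and each $T_n/\Lsf$ converges to some $\tau_n$. The first inequality follows.

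Let $h=|\{k:\Sc_k\subseteq\Jc\}|$, and condition on the messages of the other $\K-h$ datasets. The answers of the workers outside $\Jc$ are then determined, while $\mathbf F\mathbf W$ has entropy $\Lsf\min\{\Kc,h\}$. Fano's inequality gives
\[
\Lsf\min\{\Kc,h\}\le\sum_{n\in\Ac\cap\Jc}T_n+\log_q2+\delta_q\Kc\Lsf .
\]
Divide by $\Lsf$ and pass to the limit.
\end{IEEEproof}

Fix an achievable $\R$, with an assignment and loads as in Lemma~\ref{lem:cut}. Then
\begin{align}
\R\ge\Kc,\qquad \sum_{n\in[\N]}\tau_n\le\frac{\N}{\Nr}\R,\qquad |\Sc_k|\ge s+1\ \text{ for all }k.\label{eq:basic}
\end{align}
The first inequality comes from $\Jc=[\N]$, and the second from averaging over $\Ac$. If the third failed, we could take $\Jc=\Sc_k$ and $\Ac$ disjoint from it, contradicting~\eqref{eq:cut}.

For $\Jc\subseteq[\N]$, let $\Gamma(\Jc)$ be the number of datasets with $\Sc_k\subseteq\Jc$ and $|\Sc_k|\le t$. Let $\ell(\Jc)$ be the total load of $\Jc$ after its $t-1$ largest loads are discarded, with $\ell(\Jc)=0$ if $|\Jc|<t$. As a sum of at most $\Nr$ loads, $\ell(\Jc)$ is at most $\R$.

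\begin{lem}
\label{lem:peel}
If $\ell(\Jc)>0$, then there is $n\in\Jc$ such that $\Jc'=\Jc\setminus\{n\}$ satisfies
\[
\ell(\Jc')\ge\ell(\Jc)-\tau_n,\qquad
\Gamma(\Jc')\ge\Gamma(\Jc)\left(\frac{\ell(\Jc')}{\ell(\Jc)}\right)^t .
\]
\end{lem}
\begin{IEEEproof}
Write $\ell=\ell(\Jc)$ and $\Gamma=\Gamma(\Jc)$. Let $\tau^*\le\ell$ be the $t$-th largest load in $\Jc$, and put $w_n=\min\{\tau_n,\tau^*\}$. Then
\[
\ell(\Jc\setminus\{n\})=\ell-w_n\ \text{ for all }n\in\Jc,\qquad \sum_{n\in\Jc}w_n=\ell+(t-1)\tau^* .
\]
In particular, the first claim holds for every $n$.

Let $d_n=\Gamma-\Gamma(\Jc\setminus\{n\})$. Each dataset counted by $\Gamma$ has at most $t$ copies, so $\sum_{n\in\Jc}d_n\le t\Gamma$. Hence some $n\in\Jc$ satisfies
\[
d_n\le\frac{t\Gamma w_n}{\ell+(t-1)\tau^*}\le\frac{t\Gamma x}{1+(t-1)x},\qquad\text{where } x=\frac{w_n}{\ell}\le1 .
\]
For this $n$,
\[
\Gamma(\Jc')\ge\Gamma\,\frac{1-x}{1+(t-1)x}\ge\Gamma(1-x)^t,
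\]
because $(1-x)^{t-1}(1+(t-1)x)\le(1-x^2)^{t-1}\le1$. Finally, $1-x=\ell(\Jc')/\ell$.
\end{IEEEproof}

For the rest of this appendix, $t=s+1$. Since $\sum_k|\Sc_k|\le\N\M=\K t$, \eqref{eq:basic} forces $|\Sc_k|=t$ for every $k$. Choose $\Ac$ in~\eqref{eq:cut} to avoid the $s$ most loaded workers of $\Jc$, or all of $\Jc$ if $|\Jc|\le s$. This gives
\begin{align}
\ell(\Jc)\ge\min\{\Kc,\Gamma(\Jc)\}.\label{eq:cutell}
\end{align}

\subsection{Proof of~\eqref{eq:conv1}}
Each $\Ec_k$ has $\binom{\Nr-1}{j}$ subsets of size $j$. So some set $\Qc$ of $j$ workers is contained in $\Ec_k$ for at least $\lceil\G_j\rceil$ datasets $k$. For $\Jc=[\N]\setminus\Qc$, \eqref{eq:cutell} gives $\ell(\Jc)\ge\min\{\Kc,\lceil\G_j\rceil\}$.

Now $\ell(\Jc)$ is the sum of the $\Nr-j$ smallest loads in $\Jc$. Since $j\le s$, we have $|\Jc|\ge\Nr$. The average of these $\Nr-j$ loads is at most the average of the $\Nr$ smallest loads in $\Jc$, which is at most $\R/\Nr$. Thus $\ell(\Jc)\le(\Nr-j)\R/\Nr$, and~\eqref{eq:conv1} follows.

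\subsection{Proof of~\eqref{eq:conv2}}
Assume that $\R<\lambda^2\Nr\Kc/t$. We must show that $\R\ge(1-\lambda)\Phi$. By~\eqref{eq:basic}, fewer than $\lambda\N/t$ workers have load above $\lambda\Kc$, and together they store fewer than $\lambda\K$ datasets. So the set $\Jc_0$ of the other workers has $\Gamma(\Jc_0)\ge(1-\lambda)\K$.

Starting from $\Jc_0$, delete workers one at a time according to Lemma~\ref{lem:peel}, and stop at the first set $\Jc$ with $\ell(\Jc)<\Kc$. By~\eqref{eq:cutell}, $\Gamma(\Jc)\le\ell(\Jc)$.

If no worker was deleted, then $\R\ge\ell(\Jc_0)\ge(1-\lambda)\K\ge(1-\lambda)\Phi$. Otherwise the last deletion lowered $\ell$ by at most $\lambda\Kc$, so $\ell(\Jc)\ge(1-\lambda)\Kc$. Multiplying the inequalities of Lemma~\ref{lem:peel} and using $\ell(\Jc_0)\le\R$, we get
\[
\ell(\Jc)\ge\Gamma(\Jc)\ge(1-\lambda)\K\left(\frac{\ell(\Jc)}{\R}\right)^t .
\]
Hence $\R^t\ge(1-\lambda)\K\,\ell(\Jc)^{t-1}\ge(1-\lambda)^t\Phi^t$, as required.

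\section{Proofs of Theorems~\ref{thm:stragglers} and~\ref{thm:responders}}
\label{app:optimality}

\subsection{Theorem~\ref{thm:stragglers} and Remark~\ref{rem:one}}
\label{app:stragglers}
We first show that, if $as<\N$,
\begin{align}
\R_1\le\frac{a\Kc}{1-as/\N}+\frac{t!\,g\binom{\N}{t}}{(a+1)^{t-1}}.\label{eq:R1simple}
\end{align}
For the first term, we have $\Nr\binom{\N-1}{a-1}\le a\binom{\N}{a}$. Also $\binom{\Nr}{a}/\binom{\N}{a}$ is the probability that a random set of $a$ workers avoids $s$ given workers, so it is at least $1-as/\N$. For the second term, use the identity
\[
\binom{\N-1}{a+t-1}\binom{a+t-1}{t-1}=\binom{\N-1}{t-1}\binom{\N-t}{a}
\]
together with $\binom{\N-t}{a}\le\binom{\Nr}{a}$, $\Nr\binom{\N-1}{t-1}\le t\binom{\N}{t}$ and $\binom{a+t-1}{t-1}\ge(a+1)^{t-1}/(t-1)!$.

Put $x=t(\K/\Kc)^{1/t}$, so that $x\ge t$ and $x\Kc=t\Phi$. Since $\K\ge\binom{\N}{t}$ and $t\ge2$,
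\[
t!\,g\binom{\N}{t}\le2\,t!\,\K\le t^t\K=x^t\Kc .
\]
There are two cases.
\begin{itemize}
\item If $x\le\Nr/(2t)$, take $a=\lfloor x\rfloor$. Then $a+t\le2x\le\N$ and $as\le\N/2$. By~\eqref{eq:R1simple}, $\R^\star\le3x\Kc=3t\Phi\le2t^2\Phi$.
\item If $x>\Nr/(2t)$, then $\R^\star\le\Nr\Kc<2tx\Kc=2t^2\Phi$.
\end{itemize}
With $\R^\star\le\Nr\Kc$, this proves the upper bound in~\eqref{eq:order}. The lower bound is~\eqref{eq:conv2} with $\lambda=1/2$. The additional hypothesis of the theorem is exactly the first case, and it implies $\Phi/2\le\Nr\Kc/(4t)$. This proves the last assertion.

In Remark~\ref{rem:one} we have $t=2$ and $g\binom{\N}{2}=\K$. The upper bound is~\eqref{eq:R1simple} with $a=\lfloor\sqrt{2\K/\Kc}\rfloor\ll\N$. Since $\Phi\ll\Nr\Kc$, \eqref{eq:conv2} gives $\R^\star\ge(1-\lambda)\Phi$ for each fixed $\lambda$ and all large $\N$.

\subsection{Theorem~\ref{thm:responders}}
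From $\G_j/\K=\prod_{i=0}^{j-1}\frac{\Nr-1-i}{\N-i}$ we get, for $j\le\Nr-1$,
\begin{align}
\left(\frac{\Nr-j}{\N}\right)^j\le\frac{\G_j}{\K}\le\left(\frac{\Nr}{\N}\right)^j.\label{eq:Gj}
\end{align}
In both parts of the theorem, $s\ge\Nr$ for large $\N$, so~\eqref{eq:conv1} is available for every $j\le\Nr-1$.

In the first part, $\Kc\le\G_j$ and~\eqref{eq:conv1} give the lower bound. For fixed $\epsilon$ the integer $m$ is fixed, and $\G_{j+1}+1\ll\Kc$ by~\eqref{eq:Gj}. So~\eqref{eq:ach2} gives $\limsup\R^\star/\Kc\le(1-\epsilon)^{-2}\Nr/(\Nr-j)$. Letting $\epsilon\to0$ proves~\eqref{eq:stair}.

In the second part, fix $0\le\gamma'<1$ and put $j=\lfloor\gamma'\Nr\rfloor$. Since $\N/\Nr\to\infty$, \eqref{eq:Gj} shows that both $\G_j/\Kc$ and $\G_{j+1}/\Kc$ are of the form $(\N/\Nr)^{(\gamma-\gamma'+o(1))\Nr}$.
\begin{itemize}
\item If $\gamma'<\gamma$, then $\G_j\ge\Kc$ for large $\N$, and~\eqref{eq:conv1} gives $\liminf\R^\star/\Kc\ge1/(1-\gamma')$. For $\gamma=0$ we use $\R^\star\ge\Kc$ instead.
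\item If $\gamma'>\gamma$ and $\epsilon$ is fixed, then $m$ is bounded. Using also $\Kc^{1/\Nr}\to\infty$, we get $\Nr(4m)^{\Nr-1}(\G_{j+1}+1)\ll\Kc$. So~\eqref{eq:ach2} gives $\limsup\R^\star/\Kc\le(1-\epsilon)^{-2}/(1-\gamma')$.
\end{itemize}
Letting $\gamma'\to\gamma$ and $\epsilon\to0$ proves~\eqref{eq:smooth}.

\section{Proofs of Lemmas~\ref{lem:assign1} and~\ref{lem:assign2}}
\label{app:assignments}

\subsection{Lemma~\ref{lem:assign1}}
We use a standard exchange argument. Since $\K\le g\binom{\N}{t}$, there are lists $\Sc_1,\ldots,\Sc_{\K}$ of sets of size $t$ in which no set occurs more than $g$ times. Choose one that minimizes $\sum_n|\Zc_n|^2$.

The mean of $|\Zc_n|$ is the integer $\K t/\N$. If these sizes are not all equal, then $|\Zc_n|\ge|\Zc_{n'}|+2$ for some $n,n'$. Replacing $n$ by $n'$ is a bijection from the sets of size $t$ that contain $n$ but not $n'$ to those that contain $n'$ but not $n$. The former occur more often in total, so one of them occurs more often than its image. Replace one occurrence of it by its image. No multiplicity exceeds $g$ afterwards, and $\sum_n|\Zc_n|^2$ decreases. This is a contradiction.

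\subsection{Lemma~\ref{lem:assign2}}
Put $p=\Nr-1$ and $h=\binom{p}{j+1}$. We choose the sets $\Ec_k$ in $\K/\N$ rounds. Each round picks one set $\Ec$ of size $p$ and uses its $\N$ cyclic shifts, counted with multiplicity, for $\N$ new datasets. Every worker lies in exactly $p$ of these shifts. At the end it therefore stores $\K-p\K/\N=\M$ datasets.

For a set $\Qc$ of size $j+1$, let $d(\Qc)$ be the number of datasets placed so far with $\Qc\subseteq\Ec_k$. The function $d$ is invariant under cyclic shifts, and its mean is at most $\G_{j+1}$. For a uniformly random $\Ec$, the expectation of $\sum_{\Qc\subseteq\Ec}d(\Qc)$ is thus at most $h\G_{j+1}$. So in each round we can pick $\Ec$ with $d(\Qc)\le h\G_{j+1}$ for every $\Qc$ contained in $\Ec$ or in one of its shifts. Only these values of $d$ grow in that round, each by at most $p$. By induction, $d(\Qc)\le h\G_{j+1}+p$ for all $\Qc$ at all times.

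Say that distinct datasets $k,k'$ conflict if $|\Ec_k\cap\Ec_{k'}|\ge j+1$. Each dataset conflicts with at most $h(h\G_{j+1}+p-1)$ others. Greedy coloring separates all conflicting pairs with at most $h(h\G_{j+1}+p)\le4^{p}(\G_{j+1}+1)$ colors, because $h\le2^p$ and $p\le2^p$.

\section{Proof of Theorem~\ref{thm:larger}}
\label{app:larger}
Lemma~\ref{lem:assign1}, the scheme of Section~\ref{sub:first} and the upper estimates in Appendix~\ref{app:stragglers} use only $t\ge s+1$ and $t\ge2$. They give the upper bound.

For the lower bound, we keep the notation of Appendix~\ref{app:converse} and put $\mu=t-s\in[t]$. Assume that $\R<\Nr\Kc/(4t^3)$. Let $\K'$ be the number of datasets with at most $t$ copies. By~\eqref{eq:basic},
\[
(s+1)\K'+(t+1)(\K-\K')\le\K t,
\]
so $\K'\ge\K/\mu$. Again by~\eqref{eq:basic}, the total load is less than $\N\Kc/(4\mu^2t)$. Hence fewer than $\N/(2\mu t)$ workers have load above $\Kc/(2\mu)$, and together they store fewer than $\K/(2\mu)$ datasets. The set $\Jc_0$ of the other workers has $\Gamma(\Jc_0)\ge\K/(2\mu)$.

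Delete workers from $\Jc_0$ according to Lemma~\ref{lem:peel}, and stop at the first $\Jc$ with $\ell(\Jc)<\frac{\mu+1}{2\mu}\Kc$. Without its $s$ most loaded workers, $\Jc$ has total load at most $\ell(\Jc)+\frac{\mu-1}{2\mu}\Kc<\Kc$. So~\eqref{eq:cut} gives $\Gamma(\Jc)<\Kc$.

If some worker was deleted, then $\ell(\Jc)\ge\Kc/2$, and Lemma~\ref{lem:peel} gives
\[
\Kc>\Gamma(\Jc)\ge\frac{\K}{2\mu}\left(\frac{\Kc}{2\R}\right)^t .
\]
If none was deleted, the same inequality holds because $\R\ge\Kc$. As $2\mu\le2t\le2^t$, it yields $\R\ge\Phi/4$.

\end{document}
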